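# Robust Estimation of Quantum States under Adaptive and Entangled Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of quantum state tomography with adversarially corrupted outcomes has so far covered non-adaptive measurements of single copies. We consider a state of rank at most $r$ in dimension $d$, measured in $n$ batches of $k$ copies. Each batch undergoes an arbitrary joint measurement, which may depend on all earlier reports, and an adversary rewrites a fraction $\epsilon\le 1/4$ of the outcomes. We prove that the minimax error in trace norm is, up to absolute constants,
$$\Big(\sqrt{\frac{dr}{nk'}}+\frac{\epsilon}{\sqrt{k'}}\Big)\wedge 1,\qquad k'=\frac{k}{1+r/\sqrt k}.$$
Adaptivity never improves this rate, and the contamination term is $O(\epsilon)$ exactly when $k\gtrsim r^{2/3}$. We also give a polynomial-time estimator that attains the contamination term within a factor $\log(1/\epsilon)$ from polynomially many batches. For states of unrestricted rank, its number of batches is optimal up to logarithms of $1/\epsilon$.

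## 1 Introduction

Data from a quantum experiment are imperfect in two ways. A measurement reveals little about the state, and the record of its outcome can be wrong. We study the estimation of a state when both limitations are present.

The first limitation is now well understood. Estimating a $d$-dimensional state to constant accuracy takes order $d^2$ copies if all of them can be measured jointly (Haah et al., 2016; O'Donnell and Wright, 2016). It takes order $d^3$ copies if they are measured one at a time, even adaptively (Chen et al., 2023).

The second limitation is the subject of robust statistics (Huber, 1964; Diakonikolas and Kane, 2023). A typical conclusion there is that corrupting a fraction $\epsilon$ of the data causes an error close to $\epsilon$, whatever the dimension.

Aliakbarpour et al. (2025a) found that this conclusion fails in tomography. With non-adaptive single-copy measurements, corrupted outcomes force an error of order $\epsilon\sqrt r$ on states of rank $r$. For a general state on many qubits, an exponentially small fraction of false outcomes therefore defeats every such protocol. Their work does not determine whether adaptive or entangled measurements escape this barrier.

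We settle both questions. Think of a device that can hold $k$ copies at a time. It is run $n$ times and can be reprogrammed between runs, but the reports of $\epsilon n$ unknown runs are falsified. We determine how accurately the state can be recovered, for all values of the parameters.

### 1.1 Related work

Without contamination, measurements on $k$ copies were studied by Chen, Li and Liu (2024), Pelecanos, Spilecki and Wright (2025) and Pelecanos, Spilecki, Tang and Wright (2025). The rate $\sqrt{dr/(nk')}$ was shown to be optimal by Keskin et al. (2026) for $r=d$ and by Nayak and Zhou (2026) for every rank. We use one theorem from each of the last two papers. Both theorems are stated in Appendix B.

For classical data, Qiao and Valiant (2018) showed that untrusted batches of size $k$ cost $\epsilon/\sqrt k$ in total variation, and Jain and Orlitsky (2020) gave a near-optimal efficient algorithm. Local privacy amplifies the effect of corrupted messages (Cheu et al., 2021; Acharya et al., 2021).

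Chhor and Sentenac (2022) combined batches with local privacy, and their method is our starting point. They observe that the information matrix of a private channel has small trace. The channel is then nearly blind in most directions, and a Gaussian vector in these directions is long in $\ell_1$. This yields distant parameters whose batches are within $\epsilon$ in total variation. Their algorithm compares an empirical covariance with a plug-in covariance through Grothendieck's inequality.

The closest works both concern $k=1$ and non-adaptive measurements. Aliakbarpour et al. (2025a) prove the lower bound $\epsilon\sqrt r$ by a coupling attack, and match it up to logarithms using $d^{O(\log(1/\epsilon))}/\epsilon^2$ copies. Aliakbarpour et al. (2025b) reduce the number of copies to $\widetilde O(dr/\epsilon^2)$, still with a logarithmic loss in the error. Their post-processing takes time exponential in $dr$, and they leave computational efficiency open.

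### 1.2 Summary of the contributions

We obtain the minimax rate for all $n,k,d,r$ and $\epsilon\le1/4$, with no logarithmic factor. To our knowledge, this is the first result in this model for adaptive or for entangled measurements. For $k=1$, it also removes the logarithms from the known upper bounds. We then give an estimator with near-optimal error whose running time and number of batches are polynomial in all parameters.

The lower bound transfers the argument of Chhor and Sentenac to measurements. Their pair of parameters depends on the channel, so an adaptive protocol could evade it. We replace the pair by a prior and show that the adversary can make the whole transcript independent of the state. The upper bounds rest on an exact Gamma law for the outcome of one joint measurement, and on a rank-sensitive form of the noncommutative Grothendieck inequality.

## 2 Setting

### 2.1 Definitions

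Let $d\ge2$ and $1\le r\le d$. A *state* is a positive semidefinite matrix of trace one, and $\mathcal S_{d,r}$ is the set of states on $\mathbb C^d$ of rank at most $r$. We write $\langle O,X\rangle=\operatorname{tr}(OX)$. The trace, Frobenius and operator norms are $\|\cdot\|_1$, $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$.

A *measurement on $k$ copies* is a positive operator-valued measure $M$ on $(\mathbb C^d)^{\otimes k}$ with a standard Borel outcome space. Its outcome under $\rho$ has law $\operatorname{tr}(M(\cdot)\rho^{\otimes k})$.

Let $\mathcal P_r$ be the set of orthogonal projectors of rank at most $r$, and put
$$\mathcal B=\{O=O^*:\ O^2\preceq I,\ \operatorname{tr}O^2\le r\},\qquad \|X\|_*=\max_{O\in\mathcal B}\langle O,X\rangle .$$
If $\rho\in\mathcal S_{d,r}$ and $\sigma$ is any state, then $\rho-\sigma$ has at most $r$ positive eigenvalues. Hence
$$\|\rho-\sigma\|_1=2\max_{P\in\mathcal P_r}\langle P,\rho-\sigma\rangle\le2\|\rho-\sigma\|_*.\tag{1}$$

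We denote by $\Gamma_a$ a Gamma variable of shape $a$ and scale one. The letters $c,C$ and the symbols $\lesssim,\asymp$ refer to positive absolute constants, which may change between occurrences.

### 2.2 Model

The unknown state is $\rho\in\mathcal S_{d,r}$, and the corruption level $\epsilon\in[0,1/4]$ is known. Round $b=1,\dots,n$ has three steps.

1. The statistician chooses a measurement $M_b$ on $k$ copies, as a function of a public random seed and of the earlier reports $Z_1,\dots,Z_{b-1}$.
2. The measurement is applied to a fresh batch $\rho^{\otimes k}$ and produces an outcome $Y_b$.
3. An adversary, who knows $\rho$, the protocol, the seed and $Y_1,\dots,Y_b$, issues the report $Z_b$. It may have $Z_b\ne Y_b$ in at most $\epsilon n$ rounds.

The estimate $\hat\rho$ is a state computed from the seed and the reports. Our upper bounds use the same measurement in every round. They remain valid if the adversary sees all $n$ outcomes before acting, which for $k=1$ is the model of Aliakbarpour et al. (2025a).

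We ask two questions.

1. Can the statistician gain robustness by adapting the measurements?
2. How many copies must be measured jointly to remove the factor $\sqrt r$?

The answers are as follows.

1. No. One fixed measurement, which does not depend on $\epsilon$, attains the optimal rate.
2. Order $r^{2/3}$ copies are necessary and sufficient.

**Definition (Minimax rate).** The rate $\psi^*=\psi^*(n,k,d,r,\epsilon)$ is the infimum of the numbers $\psi$ for which some protocol satisfies $\mathbb P(\|\hat\rho-\rho\|_1>\psi)\le1/3$ for every $\rho\in\mathcal S_{d,r}$ and every adversary.

## 3 Results

Throughout, $k'=k/(1+r/\sqrt k)$.

**Theorem 1.** For all $n,k\ge1$, $d\ge2$, $1\le r\le d$ and $\epsilon\in[0,1/4]$,
$$\psi^*\asymp\Big(\sqrt{\frac{dr}{nk'}}+\frac{\epsilon}{\sqrt{k'}}\Big)\wedge1 .$$

This rate relates to earlier ones in the following ways.

- For $\epsilon=0$, it is the rate of Nayak and Zhou (2026).
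- For $k=1$, it equals $(\sqrt{dr^2/n}+\epsilon\sqrt r)\wedge1$. The barrier of Aliakbarpour et al. (2025a) thus holds for adaptive protocols, and it is attained with $n\asymp dr/\epsilon^2$ copies.
- For $k\le r^2$, the contamination term is of order $\epsilon\sqrt r/k^{3/4}$. It is $O(\epsilon)$ exactly when $k\gtrsim r^{2/3}$, and it reaches the classical value $\epsilon/\sqrt k$ when $k\gtrsim r^2$.
- One effective batch size $k'$ governs both terms. It is the counterpart of the quantity $\alpha^2k/d$ that Chhor and Sentenac (2022) found under $\alpha$-local privacy.

### 3.1 Lower bound

The first term of the rate is necessary even without an adversary (Theorem B in Appendix B). The second term comes from the following result.

**Proposition 2.** For every protocol, there are a state $\rho\in\mathcal S_{d,r}$ and an adversary such that
$$\mathbb P\Big(\|\hat\rho-\rho\|_1\ge c\Big\{\frac{\epsilon}{\sqrt{k'}}\wedge1\Big\}\Big)\ge\frac25 .$$

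We outline the proof, which is in Appendix B. Near the maximally mixed state on $\mathbb C^r$, the information matrix of any measurement has trace $O(r^2k^{3/2})$, shared among $r^2-1$ directions. Perturb this state by a truncated Gaussian matrix $H$ whose contribution in trace norm is of order $\delta$. Let $Q_H$ be the law of the outcome and $\bar Q$ its average over $H$. The Poincaré inequality turns the trace bound into
$$\mathbb E_H\,TV(Q_H,\bar Q)\le 2\delta k^{3/4}/\sqrt r\qquad\text{for every measurement.}$$

The adversary converts each outcome into a draw from $\bar Q$. The reports then carry no information on $H$, so the next measurement is also independent of $H$. The bound can therefore be applied again in the next round. The attack stays within its budget when $\delta\lesssim\epsilon\sqrt r/k^{3/4}$.

## 4 Upper bound

Fix an integer $\ell\ge1$ and set $v=r\ell+k$. Let $\omega$ be the law of $GG^*$, where $G\in\mathbb C^{d\times\ell}$ has independent standard complex Gaussian entries. Define $S=\int W^{\otimes k}\omega(dW)$, and let $\Pi$ be the projector onto the range of $S$. Every batch is measured with
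$$M(1,dW)=S^{-1/2}W^{\otimes k}S^{-1/2}\,\omega(dW),\qquad M(0,dW)=(I-\Pi)\,\omega(dW),\tag{2}$$
where the inverse is taken on the range of $S$. The total mass is $\Pi+(I-\Pi)=I$.

An outcome is a pair $(\xi,W)$, with a flag $\xi\in\{0,1\}$ and a matrix $W\succeq0$. We write $\mathbb P_\rho$ for its law and $\widetilde W_1,\dots,\widetilde W_n$ for the reported matrices. This measurement is a variant of the purification-based one of Pelecanos, Spilecki, Tang and Wright (2025) and of the Gaussian one of Nayak and Zhou (2026). Our contribution is its analysis under contamination.

**Theorem 3 (Upper bound).** Let $\ell=r\wedge\lceil6\sqrt k\rceil$ and $\epsilon\le1/4$. There is an estimator such that, with probability at least $2/3$,
$$\|\hat\rho-\rho\|_1\lesssim\big(\sqrt{dr/n}+\epsilon\big)/\sqrt{k'} .$$
If $\sqrt{dr/n}+\epsilon\le c$, the probability is at least $1-e^{-dr}$.

Since the error never exceeds $2$, this gives the upper bound in Theorem 1. The next theorem concerns computation.

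**Theorem 4 (Polynomial time).** Let $0<\epsilon\le c$, $\Lambda=\log(1/\epsilon)$ and $\ell=r\wedge k\wedge\lceil6\sqrt k\vee\Lambda\rceil$. Assume that $n\ge d^2/\epsilon^2+d^3/(r\epsilon)$. Algorithm 1 runs in time polynomial in $n,d,k$, and with probability at least $1-2e^{-d^2}$ its output satisfies
$$\|\hat\rho-\rho\|_1\lesssim\frac{\epsilon(\sqrt{v\Lambda}+\Lambda)}{k}\lesssim\frac{\epsilon\log(1/\epsilon)}{\sqrt{k'}} .$$

For $k=1$ and $r\ge\Lambda$, the first bound is of order $\epsilon\sqrt{r\log(1/\epsilon)}$. Running the algorithm with an inflated corruption level gives the following.

**Corollary 5.** Let $r=d$ and $\epsilon'=\epsilon\vee\sqrt{2d^2/n}$, and assume that $\epsilon'\le c$. Algorithm 1 with parameter $\epsilon'$ has error $O(\psi^*\log(1/\epsilon'))$ with probability at least $1-2e^{-d^2}$.

### 4.1 Description of the algorithms

Theorem 3 uses one of two estimators, according to the size of $\sqrt{dr/n}+\epsilon$.

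When this quantity is small, we use a minimum distance estimator (Yatracos, 1985; Donoho and Liu, 1988). For laws $Q,Q'$ of a Hermitian matrix $W$, define
$$\operatorname{dist}(Q,Q')=\sup_{P\in\mathcal P_r,\ s\in\mathbb R}\big|Q(\langle P,W\rangle>s)-Q'(\langle P,W\rangle>s)\big| .$$
The estimator $\hat\rho_1$ minimizes $\operatorname{dist}(\widetilde Q_n,\mathbb P_\sigma)$ over $\sigma\in\mathcal S_{d,r}$, where $\widetilde Q_n$ is the empirical law of the reported matrices.

Otherwise we use directional medians, in the spirit of Lugosi and Mendelson (2019). Let $\operatorname{med}(P)$ be a median of the numbers $\langle P,\widetilde W_b-\ell I\rangle/k$. The estimator $\hat\rho_2$ minimizes $\sup_{P\in\mathcal P_r}|\operatorname{med}(P)-\langle P,\sigma\rangle|$ over all states $\sigma$.

For Theorem 4, we reweight the batches so that their second moments agree with those predicted by the current estimate. Put
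$$z_b=(\widetilde W_b-\ell I)/\sqrt v,\qquad \mu=k\rho/\sqrt v .$$
For a Hermitian center $\nu$ and weights $w\in[0,1]^n$, define the quadratic forms
$$\Sigma_\nu(O)=\frac\ell v\operatorname{tr}O^2+\frac2{\sqrt v}\langle O^2,\nu\rangle-\frac1k\langle O,\nu\rangle^2,\qquad D_{w,\nu}(O)=\frac1n\sum_bw_b\langle O,z_b-\nu\rangle^2-\Sigma_\nu(O).$$

We measure a real quadratic form $D$ on Hermitian matrices by $[D]_{\mathcal B}=\max_{O\in\mathcal B}|D(O)|$, and by the relaxation
$$[D]_{\mathcal G}=\sup\Big\{\Big|\sum_jD(O_j)\Big|:\ O_j=O_j^*,\ \sum_jO_j^2\preceq I,\ \sum_j\operatorname{tr}O_j^2\le r\Big\},$$
where the families $(O_j)$ are finite. Finally, let $\mathcal W_\beta=\{w\in[0,1]^n:\sum_b(1-w_b)\le\beta n\}$.

> **Algorithm 1: Reweighted tomography**
>
> **Input:** $\epsilon$, $r$ and the reported matrices.
>
> 1. Replace by $0$ every $\widetilde W_b$ whose trace exceeds $2(d\ell+k+\Lambda)$. Form the $z_b$ and set $\nu=0$.
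> 2. Repeat $\lceil\log_2(k/\epsilon)\rceil$ times:
>    - find $w\in\mathcal W_{5\epsilon}$ minimizing $[D_{w,\nu}]_{\mathcal G}$, up to an additive $\epsilon$;
>    - set $\nu\leftarrow\nu+\frac1n\sum_bw_b(z_b-\nu)$.
>
> **Output:** a state $\hat\rho$ minimizing $\|k\hat\rho/\sqrt v-\nu\|_*$, up to an additive $\epsilon$.

The plug-in covariance and its relaxation follow Jain and Orlitsky (2020) and Chhor and Sentenac (2022). Alternating a convex program with a recentering step follows Cheng et al. (2019).

**Remark (Running time).** In an orthonormal basis $(F_a)$ of Hermitian matrices, $\sum_jD(O_j)$ is linear in the Gram matrix $g=\sum_jo_jo_j^\top$ of the coordinate vectors. The constraints read $g\succeq0$, $\sum g_{aa'}F_aF_{a'}\preceq I$ and $\operatorname{tr}g\le r$. Thus $[D_{w,\nu}]_{\mathcal G}$ is the maximum of two semidefinite programs, and it is convex in $w$. The output step is also a convex program. All the data are polynomially bounded, so the ellipsoid method performs each step in polynomial time.

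### 4.2 Technical results

The lemmas of this section are proved in Appendix A. The first three describe the outcome of (2).

Fix an orthonormal basis $(e_a)$ of $\mathbb C^d$. For $K\in\mathbb N^d$ with sum $k$, let $E_K$ project onto the span of the tensors $e_{a_1}\otimes\dots\otimes e_{a_k}$ in which each index $a$ occurs $K_a$ times.

**Lemma 6 (Law of the outcome).** The projectors $E_K$ commute with $\Pi$. Let $(\xi,K)$ have the law
$$\mathbb P(1,K)=\operatorname{tr}(\Pi E_K\rho^{\otimes k}),\qquad\mathbb P(0,K)=\operatorname{tr}((I-\Pi)E_K\rho^{\otimes k}).$$
Then $K$ is multinomial with parameters $k$ and $(\rho_{aa})_a$. The flag and the diagonal of $W$ are jointly distributed as $\xi$ and $(\Gamma_{\ell+\xi K_a})_a$, where the Gamma variables are independent given $(\xi,K)$.

**Lemma 7 (The flag rarely vanishes).**

(a) If $\ell\ge r\wedge k$, then $\mathbb P_\rho(\xi=0)=0$ for every $\rho\in\mathcal S_{d,r}$.

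(b) If $\ell\ge6\sqrt k$, then all states $\rho_1,\dots,\rho_k$ satisfy
$$\operatorname{tr}\big((I-\Pi)\,\rho_1\otimes\dots\otimes\rho_k\big)\le e^{-\ell}\le\frac1{54k^2}.$$

**Lemma 8 (Moments).** For every $O\in\mathcal B$, there is a random variable $U$, on an extension of the probability space, that equals $\langle O,W-\ell I-k\rho\rangle$ when $\xi=1$. It satisfies
$$\mathbb EU=0,\qquad\mathbb EU^2=v\Sigma_\mu(O),\qquad\mathbb Ee^{\theta U}\le e^{2v\theta^2}\quad(|\theta|\le1/2).$$

Moment bounds alone would lose a logarithm of $1/\epsilon$. The next lemma avoids this loss by using the exact law.

**Lemma 9 (Separation).** Let $\ell$ be as in Theorem 3. For all $\rho,\sigma\in\mathcal S_{d,r}$,
$$\operatorname{dist}(\mathbb P_\rho,\mathbb P_\sigma)\ge\frac1{32}\Big(\frac{k\|\rho-\sigma\|_1}{2\sqrt v}\wedge1\Big).$$

**Lemma 10 (Medians).** Let $\ell$ be as in Theorem 3 and $\epsilon\le1/4$. With probability at least $2/3$,
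$$\|\hat\rho_2-\rho\|_1\lesssim\frac{\sqrt v}k\big(1+\sqrt{dr/n}\big).$$

*Proof of Theorem 3.* Since $\ell\le7\sqrt k$, we have $\sqrt v/k\lesssim1/\sqrt{k'}$.

Each set in the definition of $\operatorname{dist}$ has the form $\{W:\langle VV^*,W\rangle>s\}$ with $V\in\mathbb C^{d\times r}$. Membership is decided by the sign of a quadratic polynomial in $p=2dr+1$ real parameters. By Warren's theorem (1968), $N\ge p$ such polynomials realize at most $(CN/p)^p$ sign patterns. These sets therefore have VC dimension $O(dr)$.

By the VC inequality (Vershynin, 2018, Section 8.3) and the bounded differences inequality, the empirical law of the true outcomes is within $C\sqrt{dr/n}$ of $\mathbb P_\rho$, with probability at least $1-e^{-dr}$. Corruption adds at most $\epsilon$ to this distance. On that event,
$$\operatorname{dist}(\mathbb P_{\hat\rho_1},\mathbb P_\rho)\le2\big(\epsilon+C\sqrt{dr/n}\big).$$
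If $\epsilon+\sqrt{dr/n}\le c$, the right side is below $1/32$, and Lemma 9 gives the claim for $\hat\rho_1$. Otherwise $1+\sqrt{dr/n}\lesssim\epsilon+\sqrt{dr/n}$, and Lemma 10 gives it for $\hat\rho_2$. ∎

We turn to Algorithm 1. For $r=d$, the next lemma is a form of the noncommutative Grothendieck inequality (Pisier, 1978; Haagerup, 1985; see Naor et al., 2014, for its algorithmic use). Its proof adapts the truncation argument of those works.

**Lemma 11 (Grothendieck inequality with a rank constraint).** Every real quadratic form $D$ on Hermitian matrices satisfies $[D]_{\mathcal B}\le[D]_{\mathcal G}\le34[D]_{\mathcal B}$.

Put $T=16\Lambda+64\Lambda^2/v$.

**Lemma 12 (Good batches).** Under the assumptions of Theorem 4, the following holds with probability at least $1-2e^{-d^2}$. There are Hermitian matrices $x_1,\dots,x_n$ and a set $B_G\subseteq[n]$ of size at least $(1-5\epsilon)n$ such that $z_b=x_b$ for $b\in B_G$. Moreover, for all $u\in\mathcal W_{10\epsilon}$ and $O\in\mathcal B$,
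$$\Big|\frac1n\sum_bu_b\langle O,x_b-\mu\rangle\Big|\lesssim\epsilon\sqrt T,\qquad\Big|\frac1n\sum_bu_b\langle O,x_b-\mu\rangle^2-\Sigma_\mu(O)\Big|\lesssim\epsilon T.\tag{3}$$

**Lemma 13 (Contraction).** On the event of Lemma 12, one iteration of step 2 maps any center $\nu$ to a center $\nu'$ with
$$\|\nu'-\mu\|_*\le\tfrac12\|\nu-\mu\|_*+C\epsilon\sqrt T .$$

*Proof of Theorem 4.* The initial error is $\|\mu\|_*\le k/\sqrt v\le k$. By Lemma 13, the final center satisfies $\|\nu-\mu\|_*\lesssim\epsilon\sqrt T$. The state $\rho$ is feasible in the output step, so $\|\hat\rho-\rho\|_*\lesssim\epsilon\sqrt{vT}/k$. Inequality (1) gives the first bound.

For the second, $\ell\le k\wedge(7\sqrt k+\Lambda)\lesssim\sqrt{k\Lambda}$. Hence $v\lesssim\sqrt\Lambda\,k^2/k'$, and we conclude using $k\ge\sqrt{k'}$. ∎

## 5 Discussion and future work

We have determined the minimax rate of tomography with corrupted outcomes for adaptive measurements on any number $k$ of copies. Adaptivity does not help, whereas joint measurements reduce the contamination term at the rate $k^{-3/4}$ until $k$ reaches $r^2$.

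The computational picture is less complete. Algorithm 1 loses a factor of up to $\log(1/\epsilon)$. When $r\ll d$, it also uses more batches than the $dr/\epsilon^2$ that suffice in Theorem 3. We do not know whether either loss is necessary in polynomial time. Our running time counts only the classical post-processing, and we have not studied circuits for (2).

As in earlier work, our adversary knows the measurement and acts on its outcome. Secret measurement settings, and corruption of the copies before they are measured, are different models to which our lower bound does not apply.

## Appendix A. Proofs for the upper bound

### A.1 Proof of Lemma 6, Law of the outcome

By Wick's formula,
$$S=\sum_{\pi\in\mathfrak S_k}\ell^{\operatorname{cyc}(\pi)}U_\pi,$$
where $U_\pi$ permutes the tensor factors and $\operatorname{cyc}(\pi)$ is the number of cycles. Hence $S$, $S^{-1/2}$ and $\Pi$ commute with every operator that commutes with all the $U_\pi$. This includes $E_K$ and all tensor powers $B^{\otimes k}$. The marginal law $\operatorname{tr}(E_K\rho^{\otimes k})$ of $K$ is the stated multinomial law.

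Let $A=\operatorname{diag}(t_a)$ with $t_a\ge0$, and let $B=(I+A)^{-1}$. Weighting the law of $G$ by $e^{-\langle A,GG^*\rangle}$ gives $(\det B)^\ell$ times the law of $B^{1/2}G$. Therefore
$$\int e^{-\langle A,W\rangle}W^{\otimes k}\omega(dW)=(\det B)^\ell B^{\otimes k}S .$$
Since $B^{\otimes k}=\sum_K\prod_a(1+t_a)^{-K_a}E_K$, we get
$$\mathbb E_\rho\big[\xi e^{-\langle A,W\rangle}\big]=\sum_K\mathbb P(1,K)\prod_a(1+t_a)^{-\ell-K_a}.$$
Directly from (2),
$$\mathbb E_\rho\big[(1-\xi)e^{-\langle A,W\rangle}\big]=\sum_K\mathbb P(0,K)\prod_a(1+t_a)^{-\ell}.$$
These are the Laplace transforms of the stated laws. ∎

### A.2 Proof of Lemma 7, The flag rarely vanishes

Decompose $(\mathbb C^d)^{\otimes k}$ into isotypic components of $\mathfrak S_k$, indexed by partitions $\lambda$ of $k$. By the content formula (Jucys, 1974), $S$ acts on component $\lambda$ as the scalar $\prod_{(i,j)\in\lambda}(\ell+j-i)$. Thus $I-\Pi$ projects onto the components with at least $m=\ell+1$ rows. If $m>k$, then $\Pi=I$ and both claims hold. Assume now that $m\le k$.

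For $J\subseteq[k]$ of size $m$, let $A_J$ be the projector that antisymmetrizes the factors in $J$. The sum $\sum_JA_J$ is positive semidefinite and central. Let $\lambda$ have at least $m$ rows, and let $f$ count standard tableaux of a given shape. By the branching rule, $A_J$ has trace $f^{\lambda/(1^m)}$ in the irreducible representation $\lambda$. So $\sum_JA_J$ acts on this component as the scalar
$$\binom km f^{\lambda/(1^m)}/f^\lambda .$$
A standard tableau of shape $\lambda$ is determined by the set of its first $m$ entries in column one and by the relative order of its other entries. The scalar is therefore at least one, and
$$I-\Pi\preceq\sum_JA_J .$$

In a product of unit vectors, the expectation of $A_J$ is $1/m!$ times the Gram determinant of the vectors indexed by $J$. This determinant vanishes if all the vectors lie in a space of dimension $r<m$. Expanding $\rho^{\otimes k}$ in products of eigenvectors proves (a).

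The determinant is always at most one. By linearity, the trace in (b) is at most
$$\binom km\frac1{m!}\le\Big(\frac{e^2k}{m^2}\Big)^m\le e^{-\ell}.$$
Finally, $e^\ell\ge\ell^4/24\ge54k^2$. ∎

### A.3 Proof of Lemma 8, Moments

Apply Lemma 6 in an eigenbasis of $O$, with eigenvalues $o_a$. Define
$$U=\sum_ao_a(\Gamma_{\ell+K_a}-\ell)-k\langle O,\rho\rangle .$$
When $\xi=1$, the Gamma variables are the diagonal entries of $W$. When $\xi=0$, they are drawn afresh given $K$.

We have $\mathbb EU=0$. Conditioning on $K$ gives
$$\mathbb EU^2=\ell\operatorname{tr}O^2+k\langle O^2,\rho\rangle+k\big(\langle O^2,\rho\rangle-\langle O,\rho\rangle^2\big)=v\Sigma_\mu(O).$$

For $|x|\le1/2$, we have $-\log(1-x)\le x+x^2$. Also $\sum_ao_a^2(\ell+K_a)\le v$. Hence, for $|\theta|\le1/2$,
$$\mathbb E[e^{\theta U}\mid K]\le\exp\Big(\theta\Big(\sum_ao_aK_a-k\langle O,\rho\rangle\Big)+v\theta^2\Big).$$
The variable $\sum_ao_aK_a$ is a sum of $k$ independent terms in $[-1,1]$. Hoeffding's lemma contributes a further factor $e^{k\theta^2/2}\le e^{v\theta^2}$. ∎

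### A.4 Proof of Lemma 9, Separation

Assume that $\Delta=\|\rho-\sigma\|_1/2>0$. By (1), there is $P\in\mathcal P_r$ such that $p=\langle P,\rho\rangle$ and $q=\langle P,\sigma\rangle$ satisfy $p-q=\Delta$. Put $a=\ell\operatorname{rank}P$, so that $1\le a\le v-k$. Define
$$J=[a+kq-4\sqrt v,\ a+kq+4\sqrt v],\qquad\Phi(j)=\int_J\mathbb P(\Gamma_{a+j}>s)\,ds .$$
For an integer $i\ge1$, the function $s\mapsto\mathbb P(\Gamma_{i+1}>s)-\mathbb P(\Gamma_i>s)$ is the density of $\Gamma_{i+1}$. Thus
$$\Phi(j+1)-\Phi(j)=\mathbb P(\Gamma_{a+j+1}\in J)\in[0,1].\tag{4}$$

**The main term.** Let $h(x)=\mathbb E\Phi(\operatorname{Bin}(k,x))$. By (4),
$$h'(x)=k\,\mathbb P(V_x\in J)\ge0,\qquad V_x=\Gamma_{a+1+\operatorname{Bin}(k-1,x)} .$$
Suppose that $q\le x\le q+(\Delta\wedge\sqrt v/k)$. The mean of $V_x$ is within $1+\sqrt v\le2\sqrt v$ of $a+kq$. Its variance is at most $a+k+k/4\le2v$. Chebyshev's inequality gives $h'(x)\ge k/2$, and so
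$$h(p)-h(q)\ge\tfrac12(k\Delta\wedge\sqrt v).\tag{5}$$

**The effect of the flag.** Let $N_P$ be the sum of the $k$ operators that apply $P$ to a single factor. Define
$$B=(I-\Pi)\big(\Phi(N_P)-\Phi(0)I\big).$$
The two factors commute, so (4) gives $0\preceq B\preceq k(I-\Pi)$. By Lemma 6, in an eigenbasis of $P$,
$$\int_J\mathbb P_\rho(\langle P,W\rangle>s)\,ds=h(p)-\operatorname{tr}(B\rho^{\otimes k}).$$
The same identity holds for $\sigma$, with $q$ in place of $p$.

If $\ell=r$, both traces vanish by Lemma 7(a). Otherwise $\ell\ge6\sqrt k$. Write $\rho-\sigma=\Delta(\tau_+-\tau_-)$ with states $\tau_\pm$. Then
$$\rho^{\otimes k}-\sigma^{\otimes k}=\Delta\sum_{j=1}^k\rho^{\otimes(j-1)}\otimes(\tau_+-\tau_-)\otimes\sigma^{\otimes(k-j)} .$$
By Lemma 7(b), the expectation of $B$ in any product state lies in $[0,1/(54k)]$. Consequently,
$$|\operatorname{tr}B(\rho^{\otimes k}-\sigma^{\otimes k})|\le\Delta/54\le(k\Delta\wedge\sqrt v)/54,$$
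where we used $\Delta\le1$.

Together with (5), this yields
$$\int_J\big[\mathbb P_\rho(\langle P,W\rangle>s)-\mathbb P_\sigma(\langle P,W\rangle>s)\big]\,ds\ge\tfrac14(k\Delta\wedge\sqrt v).$$
Dividing by $|J|=8\sqrt v$ proves the lemma. ∎

### A.5 Proof of Lemma 10, Medians

Put $A=8dr+2n$ and $\theta=\sqrt{A/(nv)}$. We prove that the error is $O(\sqrt{vA/n}/k)$. If $\theta>1/2$, then $\sqrt{vA/n}/k=\theta v/k>1/2$, and the claim is trivial. Assume that $\theta\le1/2$.

For the true outcomes, define the seminorm
$$N(O)=\sum_b\xi_b\,|\langle O,W_b-\ell I-k\rho\rangle| .$$
Fix $P\in\mathcal P_r$. By Lemma 8, each summand $X$ of $N(P)$ satisfies $\mathbb Ee^{\theta X}\le3e^{2v\theta^2}$. Therefore
$$\mathbb P\big(N(P)>3\sqrt{nvA}\big)\le3^ne^{2A-3A}\le e^{-8dr}.$$

Write projectors as $VV^*$ with $V$ an isometry, and take $1/8$-nets of isometries in operator norm. This gives a $1/4$-net $\mathcal N\subset\mathcal P_r$ of size at most $1+r\,17^{2dr}\le e^{7dr}$.

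Let $P,P'\in\mathcal P_r$ with $\|P-P'\|_{\rm op}\le1/4$. The positive and negative parts of $4(P-P')$ have rank at most $r$ and norm at most one. Each of them is thus a convex combination of elements of $\mathcal P_r$. It follows that
$$\sup_{\mathcal P_r}N\le\max_{\mathcal N}N+\tfrac12\sup_{\mathcal P_r}N .$$
Hence $\sup_{\mathcal P_r}N\le6\sqrt{nvA}$ with probability at least $1-e^{-dr}$.

By Lemma 7 and Markov's inequality, fewer than $n/8$ flags vanish, except with probability $8/54$. Both events hold with probability at least $1-e^{-2}-8/54>2/3$.

On their intersection, fix any $P\in\mathcal P_r$. At most $n/8$ summands of $N(P)$ exceed $48\sqrt{vA/n}$, fewer than $n/8$ flags vanish, and at most $n/4$ reports are false. More than half of the indices avoid all three exceptions. Therefore
$$|\operatorname{med}(P)-\langle P,\rho\rangle|\le48\sqrt{vA/n}/k .$$
The definition of $\hat\rho_2$ and (1) give $\|\hat\rho_2-\rho\|_1\le192\sqrt{vA/n}/k$. ∎

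### A.6 Proof of Lemma 11, Grothendieck inequality with a rank constraint

The first inequality follows by taking families of one element.

For the second, fix a feasible family and put $V=\sum_jO_j^2\preceq I$. Let $X=\sum_js_jO_j$, where the $s_j$ are independent uniform signs. Then $\mathbb EX^2=V$, $\mathbb ED(X)=\sum_jD(O_j)$ and
$$\mathbb EX^4=V^2+\sum_{i\ne j}\big(O_iO_j^2O_i+O_iO_jO_iO_j\big).$$
Any matrix $Y$ satisfies $Y^2+Y^{*2}\preceq YY^*+Y^*Y$. Applying this to $Y=O_iO_j$ gives
$$\mathbb EX^4\preceq V^2+2\sum_iO_iVO_i\preceq3V .$$

Let $X_0$ be obtained from $X$ by clipping its eigenvalues to $[-4,4]$. Put $X_\pm=16(X-X_0)\pm(X+X_0)$. By polarization,
$$D(X)=D(X_0)+\tfrac1{64}\big(D(X_+)-D(X_-)\big).$$

Since $16(|x|-4)_+\le x^2$ for real $x$, we have $X_\pm^2\preceq2X^4+8X^2$. Thus $\mathbb EX_\pm^2\preceq16V$. The finitely many values of $X_\pm/4$, each multiplied by the square root of its probability, form a feasible family. So $|\mathbb ED(X_\pm)|\le16[D]_{\mathcal G}$.

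By homogeneity, $|D(X_0)|\le(16+\operatorname{tr}X^2/r)[D]_{\mathcal B}$, and the expectation of the right side is at most $17[D]_{\mathcal B}$. Taking the supremum over feasible families gives
$$[D]_{\mathcal G}\le17[D]_{\mathcal B}+\tfrac12[D]_{\mathcal G}.$$
The quantity $[D]_{\mathcal G}$ is finite, so the result follows. ∎

### A.7 Proof of Lemma 12, Good batches

**Construction.** Let $\mathcal E$ be the event that $\xi=1$ and $\operatorname{tr}W\le2(d\ell+k+\Lambda)$. Lemma 7 and the choice of $\ell$ give $\mathbb P(\xi=0)\le\epsilon$. Given $\xi=1$, the trace of $W$ has the law of $\Gamma_{d\ell+k}$. Since $\mathbb P(\Gamma_a>x)\le2^ae^{-x/2}$, we obtain $\mathbb P(\mathcal E^c)\le2\epsilon$.

If $\mathcal E$ holds for batch $b$, set $x_b=(W_b-\ell I)/\sqrt v$. Otherwise draw $x_b$ independently from the conditional law of this matrix given $\mathcal E$. The $x_b$ are then independent and have this conditional law.

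Let $B_G$ consist of the uncorrupted batches for which $\mathcal E$ holds. By the Chernoff bound, $\mathcal E$ fails more than $4\epsilon n$ times with probability at most $e^{-2\epsilon n/3}\le e^{-d^2}$. Outside this event, $|B_G|\ge(1-5\epsilon)n$.

**One direction.** Fix $O\in\mathcal B$ and put $y_b=\langle O,x_b-\mu\rangle$. These variables are distributed as $y$, which is $y^\circ=U/\sqrt v$ conditioned on $\mathcal E$. By Lemma 8,
$$\mathbb P(|y^\circ|>s)\le2\exp\Big(-\Big(\frac{s^2}8\wedge\frac{s\sqrt v}4\Big)\Big).\tag{6}$$
The same bound holds for $y$, with $4$ in place of $2$. In particular, the eighth moments of both variables are bounded by a constant.

The choice of $T$ gives $\mathbb P((y^\circ)^2>T)\le2\epsilon^2$. By Cauchy–Schwarz, $\mathbb E((y^\circ)^2-T)_+\lesssim\epsilon$. It follows that
$$\mathbb E[(y^\circ)^2\mathbf 1_{\mathcal E^c}]\lesssim\epsilon T,\qquad\mathbb E[|y^\circ|\mathbf 1_{\mathcal E^c}]\lesssim\epsilon\sqrt T .$$
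Since $\mathbb Ey^\circ=0$ and $\mathbb E(y^\circ)^2=\Sigma_\mu(O)\le2$, we get
$$|\mathbb Ey|\lesssim\epsilon\sqrt T,\qquad|\mathbb Ey^2-\Sigma_\mu(O)|\lesssim\epsilon T,\qquad\mathbb E(y^2-T)_+\lesssim\epsilon.\tag{7}$$

Put $L=d/r+\Lambda$. On $\mathcal E$,
$$|U|\le\operatorname{tr}W+d\ell+k\le3vL .$$
Thus $|y|\le3\sqrt vL$, and (6) implies $\mathbb P(|y|>s)\le4e^{-s^2/(12L)}$ for all $s>0$. For integers $p\ge2$, we deduce that
$$\mathbb Ey^{2p}\le(\mathbb Ey^8)^{1/2}(\mathbb Ey^{4p-8})^{1/2}\le C\,p!\,(24L)^{p-2}.$$

So $y^2$ and $(y^2-T)_+$ satisfy Bernstein's moment condition with variance factor $C$ and scale $CL$. By (6), $y$ satisfies it too. Apply Bernstein's inequality (Boucheron et al., 2013, Theorem 2.10) with $t=10d^2$. Except with probability $6e^{-t}$, the empirical means of these three variables differ from their expectations by at most
$$C\big(\sqrt{t/n}+Lt/n\big)\lesssim\epsilon .$$
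The last inequality uses the assumption on $n$ and $\epsilon\Lambda\le1$.

On this event, (7) gives (3) for the direction $O$ and $u\equiv1$. It also gives
$$\sup_{u\in\mathcal W_{10\epsilon}}\frac1n\sum_b(1-u_b)y_b^2\le10\epsilon T+\frac1n\sum_b(y_b^2-T)_+\lesssim\epsilon T.\tag{8}$$

**All directions.** The set $\mathcal B$ is the unit ball of a norm on $\mathbb R^{d^2}$. It has a $1/8$-net of size at most $17^{d^2}$ in that norm. By a union bound, the three estimates hold on the net except with probability $6\cdot17^{d^2}e^{-10d^2}\le e^{-d^2}$.

The supremum of a seminorm on $\mathcal B$ is at most $8/7$ times its maximum on the net. This applies to the first expression in (3) and to the square root of the left side of (8). For a quadratic form $D$ and a net point $O'$ within $1/8$ of $O$, polarization gives $|D(O)-D(O')|\le[D]_{\mathcal B}/2$. So $[D]_{\mathcal B}$ is at most twice the maximum of $|D|$ on the net. All three estimates therefore extend to $\mathcal B$.

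Finally, passing from $u\equiv1$ to any $u\in\mathcal W_{10\epsilon}$ changes the second expression in (3) by $O(\epsilon T)$, by (8). It changes the first by $O(\epsilon\sqrt T)$, by (8) and Cauchy–Schwarz. ∎

### A.8 Proof of Lemma 13, Contraction

Put $R=\|\nu-\mu\|_*$. For $O\in\mathcal B$, we have $O^2\in\mathcal B$ and $|\langle O,\mu\rangle|\le k/\sqrt v$. Hence
$$|\Sigma_\nu(O)-\Sigma_\mu(O)|\le4R+R^2 .$$
Let $u\in\mathcal W_{10\epsilon}$ be supported on $B_G$. Expand $z_b-\nu=(x_b-\mu)+(\mu-\nu)$ and apply (3). This gives
$$[D_{u,\nu}]_{\mathcal B}\le\eta:=C(\epsilon T+R+R^2).\tag{9}$$

The indicator of $B_G$ belongs to $\mathcal W_{5\epsilon}$. By (9) and Lemma 11, the weights $w$ chosen by the algorithm satisfy $[D_{w,\nu}]_{\mathcal B}\le34\eta+\epsilon$.

Now take $u=w\mathbf 1_{B_G}\in\mathcal W_{10\epsilon}$. For every $O\in\mathcal B$,
$$\frac1n\sum_{b\notin B_G}w_b\langle O,z_b-\nu\rangle^2=D_{w,\nu}(O)-D_{u,\nu}(O)\le35\eta+\epsilon .$$
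The update can be written as
$$\nu'-\mu=\frac1n\sum_{b\notin B_G}w_b(z_b-\nu)+\frac1n\sum_bu_b(x_b-\mu)+\Big(1-\frac1n\sum_bu_b\Big)(\nu-\mu).$$
Bound the first term by Cauchy–Schwarz and the second by (3). We obtain
$$\|\nu'-\mu\|_*\le\sqrt{5\epsilon(35\eta+\epsilon)}+C\epsilon\sqrt T+10\epsilon R\le C\big(\epsilon\sqrt T+\sqrt{\epsilon R}+\sqrt\epsilon\,R\big).$$
Use $C\sqrt{\epsilon R}\le R/4+C^2\epsilon$, and take the constant $c$ in Theorem 4 small enough that $C\sqrt\epsilon\le1/4$. ∎

## Appendix B. Lower bound: proof of Proposition 2 and Theorem 1

We use two known results.

**Theorem A (Keskin et al., 2026, Fisher information of one block).** Let $(M_y)$ be a measurement on $(\mathbb C^r)^{\otimes k}$ with finitely many nonzero effects, and let $p_\rho(y)=\operatorname{tr}(M_y\rho^{\otimes k})$. At every state $\rho$ of full rank,
$$\sum_y\frac{\|\nabla p_\rho(y)\|_F^2}{p_\rho(y)}\le\frac{2k^{3/2}}{\lambda_{\min}(\rho)^2}.$$
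The gradient is taken in the Euclidean space of traceless Hermitian matrices.

**Theorem B (Nayak and Zhou, 2026, Theorem 1.1).** There are absolute constants $c,\tau_0>0$ with the following property. Let $0<\tau\le\tau_0$. Suppose that an adaptive protocol measures at most $k$ copies at a time and, without corruption, estimates every $\rho\in\mathcal S_{d,r}$ within $\tau$ in trace norm with probability at least $2/3$. Then it uses at least $c\,dr\,\tau^{-2}(1\vee r/\sqrt k)$ copies.

Our protocols use $nk$ copies, so Theorem B gives $\psi^*\gtrsim\sqrt{dr/(nk')}\wedge1$. Together with Proposition 2 and Theorem 3, this proves Theorem 1. It remains to prove Proposition 2 for $\epsilon>0$.

### B.1 The prior

Assume that $r\ge2$. We use the truncated Gaussian prior of Chen et al. (2023).

Consider the standard Gaussian measure on traceless Hermitian $r\times r$ matrices, a space of dimension $N=r^2-1$. By the usual bound on the norm of a Gaussian matrix, there is an absolute constant $C_0\ge1$ such that the convex set $\mathcal K=\{\|H\|_{\rm op}\le C_0\sqrt r\}$ has measure at least $1/2$. Let $\gamma$ be the Gaussian measure conditioned on $\mathcal K$.

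For $0<\delta\le1/2$ and $H\in\mathcal K$, put
$$\rho_H=\frac{I_r}r+\frac{\delta}{C_0r^{3/2}}H .$$
This is a state on $\mathbb C^r$ with $\lambda_{\min}(\rho_H)\ge1/(2r)$. We regard it as an element of $\mathcal S_{d,r}$.

**Lemma 14 (The prior is spread out).** There is an absolute constant $c_0>0$ such that every state $\sigma$ on $\mathbb C^d$ satisfies $\gamma(\|\rho_H-\sigma\|_1\le c_0\delta)\le1/10$.

*Proof.* Let $H,H'\in\mathcal K$ both belong to this event. Then
$$\|\rho_H-\rho_{H'}\|_F^2\le\|\rho_H-\rho_{H'}\|_1\,\|\rho_H-\rho_{H'}\|_{\rm op}\le2c_0\delta\cdot\frac{2\delta}r .$$
Thus $\|H-H'\|_F^2\le4c_0C_0^2r^2\le6c_0C_0^2N$.

A Euclidean ball of radius $\sqrt{aN}$ has volume at most $(2\pi ea)^{N/2}$, so its standard Gaussian measure is at most $(ea)^{N/2}$. The event therefore has $\gamma$-measure at most $2(6ec_0C_0^2)^{N/2}$. This is at most $1/10$ for a small absolute $c_0$. ∎

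**Lemma 15 (Every measurement is nearly blind).** Let $M$ be any measurement on $k$ copies. Let $Q_H^M$ be its outcome law under $\rho_H$, and put $\bar Q^M=\int Q_H^M\,\gamma(dH)$. Then
$$\int TV(Q_H^M,\bar Q^M)\,\gamma(dH)\le\frac{2\delta k^{3/4}}{\sqrt r}.$$

*Proof.* Suppose first that $M$ has finitely many outcomes. Compress it to $(\mathbb C^r)^{\otimes k}$ and discard the zero effects. The outcome probabilities $p_H(y)$ are then smooth and positive on $\mathcal K$. By Theorem A and the chain rule,
$$\sum_y\frac{\|\nabla_Hp_H(y)\|_F^2}{p_H(y)}\le\frac{\delta^2}{r^3}\cdot8r^2k^{3/2}=\frac{8\delta^2k^{3/2}}r .$$

A standard Gaussian measure conditioned on a convex set satisfies the Poincaré inequality $\operatorname{Var}f\le\mathbb E\|\nabla f\|^2$ (Brascamp and Lieb, 1976). We apply it to each function $H\mapsto\sqrt{p_H(y)}$. This step parallels the use of a log-Sobolev inequality by Keskin et al. (2026). For independent $H,H'\sim\gamma$,
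$$\mathbb E\sum_y\big(\sqrt{p_H(y)}-\sqrt{p_{H'}(y)}\big)^2=2\sum_y\operatorname{Var}\sqrt{p_H(y)}\le\frac12\,\mathbb E\sum_y\frac{\|\nabla_Hp_H(y)\|_F^2}{p_H(y)}\le\frac{4\delta^2k^{3/2}}r .$$
The sum on the left dominates $TV(Q_H^M,Q_{H'}^M)^2$. By convexity, $TV(Q_H^M,\bar Q^M)\le\mathbb E_{H'}TV(Q_H^M,Q_{H'}^M)$. Jensen's inequality gives the claim.

For a general $M$, take increasing finite partitions that generate the $\sigma$-field of the outcome space. The total variation distances of the quantized laws increase to $TV(Q_H^M,\bar Q^M)$. Monotone convergence completes the proof. ∎

### B.2 The attack

We have $1/\sqrt{k'}\le2\max(\sqrt r/k^{3/4},\,1/\sqrt k)$, and we distinguish two cases. Both attacks use maximal couplings, as do those of Acharya et al. (2021) and Aliakbarpour et al. (2025a).

**First case: $r>\sqrt k$.** Here $r\ge2$ and the first term of the maximum dominates. Set
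$$\delta=\frac12\wedge\frac{\epsilon\sqrt r}{20k^{3/4}},$$
draw $H\sim\gamma$, and run the protocol on $\rho_H$.

Consider first an adversary with no budget. In round $b$, it draws $Z_b$ given $Y_b$ from a maximal coupling of $Q_H^{M_b}$ and $\bar Q^{M_b}$. Conditionally on $H$, the seed and $Z_1,\dots,Z_{b-1}$, the report $Z_b$ has law $\bar Q^{M_b}$. This law depends only on the seed and the earlier reports. By induction, the seed and $(Z_1,\dots,Z_n)$ are jointly independent of $H$. This has two consequences.

- The estimate $\hat\rho$ is independent of $H$. By Lemma 14, $\mathbb P(\|\hat\rho-\rho_H\|_1\le c_0\delta)\le1/10$.
- Each $M_b$ is independent of $H$. By Lemma 15, applied conditionally on $M_b$,
$$\mathbb P(Z_b\ne Y_b)=\mathbb E\,TV(Q_H^{M_b},\bar Q^{M_b})\le\epsilon/10 .$$

By Markov's inequality, this adversary changes more than $\epsilon n$ outcomes with probability at most $1/10$. The actual adversary follows the same strategy, but skips any change that would exceed its budget. The two executions coincide with probability at least $9/10$. Under the actual adversary, therefore,
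$$\mathbb P(\|\hat\rho-\rho_H\|_1>c_0\delta)\ge4/5 .$$
This probability is an average over $H$, so the bound holds for some fixed $H\in\mathcal K$.

**Second case: $r\le\sqrt k$.** Here the second term of the maximum dominates. Put $x=\epsilon/(10\sqrt k)$, and choose pure states $\rho_+,\rho_-$ with $\operatorname{tr}(\rho_+\rho_-)=1-x^2$. Then $\|\rho_+-\rho_-\|_1=2x$ and
$$\tfrac12\|\rho_+^{\otimes k}-\rho_-^{\otimes k}\|_1=\sqrt{1-(1-x^2)^k}\le x\sqrt k=\epsilon/10 .$$
For every measurement, the two outcome laws are thus within $\epsilon/10$ in total variation.

Under $\rho_+$, the adversary does nothing. Under $\rho_-$, it converts each outcome into one with the law given by $\rho_+$, through a maximal coupling, as long as its budget allows. By Markov's inequality, the two transcripts are within $1/10$ in total variation.

The events $\|\hat\rho-\rho_+\|_1<x$ and $\|\hat\rho-\rho_-\|_1<x$ are disjoint. Their probabilities under the respective states hence sum to at most $11/10$. For one of the two states, the error is at least $x$ with probability at least $9/20$.

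In both cases the error is at least $c(\epsilon/\sqrt{k'}\wedge1)$ with probability at least $2/5$. This proves Proposition 2. ∎
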